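# A short proof of $C^{1,1}$ regularity for the Green function of $(n-1)$-plurisubharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Li constructed a $C^{1,\alpha}$ Green function for the Monge–Ampère equation of $(n-1)$-plurisubharmonic functions, and for the form type $k$-Hessian equations, on 1-pseudoconvex domains. We give a short proof, which yields $C^{1,1}$ regularity up to the boundary. It works directly with the Perron envelope and uses only classical properties of subharmonic functions. We also show that Li's additional smoothness assertions are false for $2\le k\le n-1$, and we prove corrected versions.

## 1. Introduction

Let $n\ge2$. Write $Hu=(u_{i\bar j})$ for the complex Hessian, and $\nabla$, $D^2$, $\Delta$ for the real gradient, Hessian and Laplacian. For a Hermitian matrix $A$, let $\mu(A)$ be the vector of eigenvalues of $(\operatorname{tr}A)I-A$. With $S_j$ the elementary symmetric polynomials, put
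$$\overline\Gamma_k=\{S_1\ge0,\dots,S_k\ge0\},\qquad \mathcal C_k=\{A:\mu(A)\in\overline\Gamma_k\}.$$
The cone $\mathcal C_k$ is convex [Gå], and its boundary consists of its elements with $S_k(\mu(A))=0$. An admissible solution of the form type $k$-Hessian equation $S_k(\mu(Hu))=0$ is therefore a solution of $Hu\in\partial\mathcal C_k$. The case $k=n$ is the Monge–Ampère equation for $(n-1)$-plurisubharmonic functions.

Let $\Omega\subset\mathbb C^n$ be a bounded smooth domain, and translate the pole to $0\in\Omega$. The problem is
$$Hu\in\partial\mathcal C_k\ \text{ in }\Omega\setminus\{0\},\qquad u=\varphi\ \text{ on }\partial\Omega,\qquad u=\Psi+O(1)\ \text{ at }0. \tag{P}$$
Regularity on $\overline\Omega\setminus\{0\}$ always means regularity on its compact subsets. The domain is *1-pseudoconvex* if its Levi form has positive trace.

### Known results

The main theorem of [Li] is the following.

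> **Li's theorem** [Li, Theorem 1.2, first assertion]. Let $2\le k\le n$, let $\Omega$ be 1-pseudoconvex, $\varphi=0$ and $\Psi=-|z|^{4-2n}$. Then (P) has a solution lying in $C^{1,\alpha}(\overline\Omega\setminus\{0\})$ for all $0<\alpha<1$.

For the classical pluricomplex Green function, $C^{1,\alpha}$ regularity is due to Guan [Gu] and $C^{1,1}$ regularity to Błocki [B]. For the complex Hessian equations, these results are due to Gao–Ma–Zhang [GMZ] and Gao–Ma–Yu–Zhang [GMYZ], respectively. Harvey and Lawson [HL] construct continuous solutions with prescribed poles for general equations.

Li's proof follows Guan's scheme:

1. Invoke the smooth solvability of nondegenerate equations on $\Omega\setminus\overline{B_\varepsilon}$.
2. Prove a weighted gradient estimate.
3. Estimate the tangential, mixed and normal second derivatives on $\partial\Omega$ and on $\partial B_\varepsilon$.
4. Prove a weighted global estimate of the complex Hessian, controlling third order terms.

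The simplest versions of this scheme that I know are in [GMYZ] and, for the octonionic equation, in Ma–Wu–Zhu [MWZ]. They differentiate along rotations and dilations, which shortens item 4 and, in [MWZ], item 2. Both retain items 1 and 3, and neither treats the form type equations.

### What is new

Our proof removes items 1 and 3. It has no approximating equation, no nonlinear existence or regularity theorem, no linearized operator and no inner boundary. It uses only the following hypotheses.

* **(a)** $\mathcal C$ is a closed convex cone of Hermitian matrices, invariant under unitary conjugation, with $\{A\ge0\}\subset\mathcal C\subset\{\operatorname{tr}A\ge0\}$.
* **(b)** $\Phi=-|z|^{-\gamma}$, with $\gamma>0$, satisfies $H\Phi\in\partial\mathcal C$ away from $0$.
* **(c)** $\Omega=\{\rho<0\}$ is a bounded domain containing $0$, and its defining function $\rho\in C^3(\mathbb C^n)$ satisfies $H\rho\in\operatorname{int}\mathcal C$ on $\partial\Omega$.

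**Theorem A.** *Assume (a)–(c). There is $u\in C^{1,1}(\overline\Omega\setminus\{0\})$ with $u=0$ on $\partial\Omega$ such that $Hu\in\partial\mathcal C$ in $\Omega\setminus\{0\}$, both almost everywhere and in the viscosity sense. It satisfies*
$$|u-\Phi|\le C,\qquad|\nabla(u-\Phi)|\le C|z|^{-1},\qquad|D^2u|\le C|z|^{-\gamma-2}.$$

**Corollary.** *Li's theorem holds for all $2\le k\le n$, with $C^{1,1}$ in place of $C^{1,\alpha}$.*

For $k=n\ge3$, the $C^{1,1}$ conclusion appears to be new.

Li makes two further assertions for $k<n$. They say that (P) has a solution in $C^\infty(\overline\Omega\setminus\{0\})$, for all smooth $\Omega$ and $\varphi$, in these cases:

* $\Psi=-|z|^{-\gamma_k}$, where $\gamma_k=\frac{2n^2-4n+2k}{n-k}$ [Li, Theorem 1.1];
* $\Psi=-|z|^{4-2n}$ and $k\ge2$ [Li, Theorem 1.2, last sentence].

For $k=1$ the first assertion is classical: $\gamma_1=2n-2$, and $u$ is $\Psi$ plus the harmonic extension of $(\varphi-\Psi)|_{\partial\Omega}$. **For every $2\le k\le n-1$, both assertions are false as stated.** The next theorem disproves and corrects them.

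**Theorem B.** *Let $2\le k\le n-1$.*

1. *No admissible function equals $-|z|^{-\gamma_k}+O(1)$ near $0$.*
2. *Let $\Psi=+|z|^{-\gamma_k}$ or $\Psi=-|z|^{4-2n}$. For all smooth $\Omega$ and $\varphi$, problem (P) has a unique solution in $C^2(\overline\Omega\setminus\{0\})$. It belongs to $C^{2,\alpha}(\overline\Omega\setminus\{0\})$ for some $\alpha>0$, and it is smooth wherever $S_{k-1}(\mu(Hu))>0$.*
3. *For either pole in part 2, there are smooth $\Omega$ and $\varphi$ for which the solution is not in $C^3(\overline\Omega\setminus\{0\})$. For $k\ge3$ and $\Psi=-|z|^{4-2n}$, this happens even with $\Omega$ strictly convex and $\varphi=0$.*

### Sources of the ideas

The envelope is the analogue of Klimek's [Kl]. Comparing an envelope with its images under symmetries goes back to Walsh [W] and Bedford–Taylor [BT]; Błocki [B] used such differences for Green functions. The Lie algebra $\mathfrak g$ below is the one used in [GMYZ]. Infinitesimal rotations are a classical tool in boundary estimates for smooth solutions [CNS], and are also used in [MWZ]. Sup-convolutions are standard in viscosity theory [CIL]. The two poles in Theorem B are the two fundamental solutions in the sense of [ASS].

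The new ingredient is the boundary argument in Steps 3 and 4, which applies to the nonsmooth envelope itself.

## 2. Preliminaries

Assume (a)–(c).

**Admissible functions.** Consider the operators $\Delta_av=\operatorname{tr}(aHv)$, where $a$ is positive definite and $\operatorname{tr}(aA)\ge0$ for all $A\in\mathcal C$. Each is the Laplacian in suitable linear coordinates, and $a=I$ is allowed.

If $A\notin\mathcal C$, then $\operatorname{tr}(aA)<0$ for one of these $a$. Indeed, a matrix separating $A$ from $\mathcal C$ is positive semidefinite by (a), and we may add $\varepsilon I$ to it.

Call an upper semicontinuous function *admissible* if it is subharmonic for every $\Delta_a$. For a $C^{1,1}$ function $v$, this means $Hv\in\mathcal C$ almost everywhere. The function $\Phi$, with $\Phi(0)=-\infty$, is admissible. Admissibility is preserved by sums, positive multiples, maxima, and regularized suprema of families bounded above. By (a), it is also preserved by composition with $z\mapsto y+Rz$, where $R$ is a positive multiple of a unitary matrix.

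We say that $q$ *touches $v$ from below at $x$* if $q\le v$ near $x$ and $q(x)=v(x)$. An upper semicontinuous function that is touched from below at every point by an admissible function is itself admissible, because it inherits the local sub-mean value inequalities.

**Rotations and dilations.** Let $\mathfrak g=\{sI+Y:s\in\mathbb R,\ Y^*=-Y\}$, with the operator norm. For $X=sI+Y\in\mathfrak g$, the matrix $e^X$ is $e^s$ times a unitary matrix, and $|s|\le\|X\|$. We use the following fact.

> **(T)** If $z\ne0$ and $|y-z|/|z|$ is small, then $y=e^Xz$ for some $X\in\mathfrak g$ with $\|X\|\le C|y-z|/|z|$.

By scaling and unitary conjugation it suffices to take $z=e_1$. The first column of an element of $\mathfrak g$ is arbitrary, so $X\mapsto e^Xe_1$ is a submersion at $0$. This proves (T).

**The collar.** Put $V_t=\{-t<\rho<0\}$. Multiply $\rho$ by a large constant. Then fix $\delta>0$ so small that $V=V_\delta$ satisfies $0\notin\overline V$ and
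$$H\rho-I\in\mathcal C,\qquad|\nabla\rho|\ge1,\qquad\Delta(\rho^2)\ge1\qquad\text{on }\overline V. \tag{1}$$
Constants $C$ depend only on the data in (a)–(c).

## 3. Proof of Theorem A

### Step 1. The envelope

Let $\mathcal P$ be the family of admissible functions $v\le0$ on $\Omega$ with $v\le\Phi+O(1)$. Put $M=\max_{\partial\Omega}|\Phi|$.

Every $v\in\mathcal P$ satisfies $v\le\Phi+M$. To see this, consider $(1+\varepsilon)v-\Phi+\varepsilon|z|^2$, which tends to $-\infty$ at $0$. At each $x\ne0$ we have $H\Phi(x)-\varepsilon I\notin\mathcal C$, so this function is strictly $\Delta_a$-subharmonic near $x$ for some $a$. It therefore has no interior maximum, and is at most $M+C\varepsilon$. Let $\varepsilon\to0$.

Choose $c_1$ so that $c_1\rho<\Phi$ on $\{\rho=-\delta\}$. The function equal to $\max(\Phi,c_1\rho)$ in $V$ and to $\Phi$ in $\Omega\setminus V$ belongs to $\mathcal P$.

Hence the regularized supremum $u$ of $\mathcal P$ is the largest element of $\mathcal P$. Set $u=0$ on $\partial\Omega$, and put $w=u-\Phi$ away from $0$. For some $c_0>0$,
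$$0\le w\le M,\qquad\text{and}\qquad c_1\rho\le u\le c_0\rho\ \text{ on }\overline V. \tag{2}$$
The last inequality is Hopf's lemma. Explicitly, $u<0$ in $\Omega$, and $1-e^{-N\rho}$ is superharmonic in $V$ for large $N$. So $u\le\varepsilon(1-e^{-N\rho})\le\varepsilon N\rho$ in $V$ for small $\varepsilon>0$.

**Lemma (maximality).** *Let $D\subset\Omega$ be open. Let $v$ be upper semicontinuous on $\overline D$, with $v\le\Phi+O(1)$, and with $v\le u$ on $\partial D$. Suppose that $v$ is touched from below by an admissible function at each point of $D$ where $v>u$. Then $v\le u$ in $D$.*

The touching condition is automatic if $v$ is admissible in $D$. The bound $v\le\Phi+O(1)$ is automatic if $0\notin\overline D$.

*Proof.* Let $\tilde v=\max(u,v)$ on $\overline D$, and $\tilde v=u$ on the rest of $\overline\Omega$. This function is upper semicontinuous and vanishes on $\partial\Omega$. At each point of $\Omega$ it is touched from below, either by $u$ or by the function in the hypothesis. So it is admissible, and $\tilde v\le0$ by the maximum principle. Thus $\tilde v\in\mathcal P$, and $\tilde v\le u$. ∎

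It follows that $Hu\in\partial\mathcal C$ in the viscosity sense. If $q\in C^2$ touches $u$ from above at $x\ne0$, then $Hq(x)\in\mathcal C$ by admissibility. If $q$ touches from below, then $Hq(x)\notin\operatorname{int}\mathcal C$. Otherwise $q+\varepsilon(r^2-|z-x|^2)$ would contradict the Lemma on a small ball $B_r(x)$.

### Step 2. First differences

For $X=sI+Y\in\mathfrak g$ and a function $f$, put
$$f_X(z)=e^{\gamma s}f(e^Xz).$$
This operation preserves admissibility and fixes $\Phi$.

Fix $K$ such that $|\rho(e^Xz)-\rho(z)|<K\|X\|$ for $z\in\overline\Omega$ and $0<\|X\|\le1$. Let $h=\|X\|>0$ be small, and put $D_h=\{\rho<-Kh\}$. Then $u_X$ is admissible near $\overline{D_h}$, and $u_X\le\Phi+O(1)$.

On $\partial D_h$, (2) gives $u_X\le0\le u+c_1Kh$. By the Lemma, $u_X\le u+c_1Kh$ throughout $D_h$. Subtracting $\Phi$ and using that $w$ is bounded, we get
$$w(e^Xz)\le w(z)+Ch\qquad(z\in D_h\setminus\{0\}).$$
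The sets $D_h$ exhaust $\Omega$ as $h\to0$. So by (T), $w$ is locally Lipschitz in $\Omega\setminus\{0\}$, with
$$|\nabla w|\le C/|z|. \tag{3}$$
Since $u$ is continuous at $\partial\Omega$ by (2), it is Lipschitz on $\overline V$. Let $L$ be a Lipschitz constant there.

### Step 3. Differences along the level sets of $\rho$

We claim that
$$|u(y)-u(x)|\le Ct\,|y-x|\qquad\text{if }\rho(x)=\rho(y)=-t,\quad0<t\le\delta. \tag{4}$$

Let $\chi(\xi)=L\max(|\xi|^2-1,0)^3$. This $C^2$ function vanishes for $|\xi|\le1$ and is at least $L|\xi|$ for $|\xi|\ge2$. For a large constant $\Lambda$, and for $0<h\le h_0$ with $h_0$ small, define a continuous function on $\overline V$ by
$$v(x)=\max_{y\in\overline V}\Big\{u(y)-c_1|\rho(y)-\rho(x)|-h\chi\Big(\frac{y-x}h\Big)\Big\}+\Lambda h\rho(x).$$
It suffices to show that $v\le u$. Taking $h=|y-x|$ then gives (4) for $|y-x|\le h_0$, and for $|y-x|>h_0$ it follows from (2).

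We check the hypotheses of the Lemma with $D=V$. Suppose that $x\in\overline V$ and $v(x)>u(x)$, and let $y$ attain the maximum. Then
$$L|y-x|\ \ge\ u(y)-u(x)\ >\ c_1|\rho(y)-\rho(x)|+h\chi\Big(\frac{y-x}h\Big)+\Lambda h|\rho(x)|.$$
The three terms on the right are nonnegative, and each gives one piece of information.

* The first term and (2) show that neither $x$ nor $y$ lies on $\partial\Omega$.
* The second term shows that $|y-x|<2h$.
* The third term then shows that $|\rho(x)|<2L/\Lambda$.

For $\Lambda\ge4L/\delta$ and $h_0$ small, both $x$ and $y$ therefore lie in the open set $V$. In particular, $v\le u$ on $\partial V$.

It remains to touch $v$ from below at $x$. We have $|\nabla\rho(y)-\nabla\rho(x)|\le Ch$ and $|\nabla\rho(y)|\ge1$. By (T), there is a positive multiple $R$ of a unitary matrix with
$$R^{\mathsf T}\nabla\rho(y)=\nabla\rho(x),\qquad\|R-I\|\le Ch.$$
Here $R^{\mathsf T}$ is the transpose of $R$ as a real linear map, that is, its Hermitian adjoint. Put $g(z)=y+R(z-x)$. At $x$, the function $\rho\circ g-\rho$ has zero gradient, and its Hessian is $R^{\mathsf T}D^2\rho(y)R-D^2\rho(x)=O(h)$. Hence, for $z$ near $x$,
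$$|\rho(g(z))-\rho(z)|\le|\rho(y)-\rho(x)|+Ch|z-x|^2.$$
Use $g(z)$ as a competitor in the definition of $v(z)$. This shows that $v$ is touched from below at $x$ by $u\circ g+\Lambda h\rho-q$, where
$$q(z)=c_1|\rho(y)-\rho(x)|+c_1Ch|z-x|^2+h\chi\Big(\frac{g(z)-z}h\Big).$$
Near $x$ the argument of $\chi$ has length less than $2$, so
$$|D^2q|\le Ch+Ch^{-1}\|R-I\|^2\le Ch,$$
with $C$ independent of $\Lambda$ and $h$. Fix $\Lambda$ so large that $Hq\le\Lambda hI$. Then (1) gives
$$H(\Lambda h\rho-q)=\Lambda h(H\rho-I)+(\Lambda hI-Hq)\in\mathcal C.$$
Since $u\circ g$ is admissible, so is the touching function. The Lemma gives $v\le u$, and (4) follows.

### Step 4. Approximation by a multiple of $\rho$

Let $\rho(p)=-t$ with $0<t\le\delta$, and put $b=u(p)/\rho(p)\in[c_0,c_1]$. We claim that
$$|u(z)-b\rho(z)|\le C\big(t^2+|z-p|^2\big)\qquad(z\in V_t). \tag{5}$$

The function $u-b\rho$ vanishes on $\partial\Omega$ and equals $u-u(p)$ on $\{\rho=-t\}$. By (4), on $\partial V_t$ we have
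$$|u-b\rho|\le Ct|z-p|\le Q(z):=c_0|z-p|^2+C't^2.$$
The function $b\rho-Q$ is admissible in $V_t$, by (1) and $b\ge c_0$. The function $b\rho+Q+N(t^2-\rho^2)$ is superharmonic in $V_t$ for a large fixed $N$, again by (1). The Lemma and the ordinary maximum principle give
$$b\rho-Q\ \le\ u\ \le\ b\rho+Q+N(t^2-\rho^2)\qquad\text{in }V_t.$$
This proves (5).

### Step 5. Second differences

Let $X\in\mathfrak g$ with $h=\|X\|>0$ small. Let $x\in\partial D_h$ and $t=2Kh$. Since $|\nabla\rho|\ge1$, following $-\nabla\rho$ from $x$ leads to a point $p$ with $\rho(p)=-t$ and $|p-x|\le Kh$. The points $x$, $e^Xx$ and $e^{-X}x$ lie in $V_t$, within distance $Ch$ of $p$. By (5) and Taylor's formula, at $x$ we have
$$u_X+u_{-X}-2u=b(\rho_X+\rho_{-X}-2\rho)+O(h^2)=O(h^2).$$
Apply the Lemma to the admissible function $\frac12(u_X+u_{-X})-Ch^2$ on $D_h$, and subtract $\Phi$. This gives
$$w_X+w_{-X}-2w\le Ch^2\qquad\text{in }D_h\setminus\{0\}. \tag{6}$$

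Now let $z$ range over a compact subset of $\Omega\setminus\{0\}$, and let $\xi\in\mathbb C^n$ be small. By (T), choose $X$ with $e^Xz=z+\xi$ and $h\le C|\xi|/|z|$. Then $e^{-X}z=z-\xi+O(h^2|z|)$. By (2) and (3),
$$\begin{aligned}
w_X(z)+w_{-X}(z)&=w(e^Xz)+w(e^{-X}z)+\gamma s\big[w(e^Xz)-w(e^{-X}z)\big]+O(h^2)\\
&=w(z+\xi)+w(z-\xi)+O(h^2).
\end{aligned}$$
So (6) yields
$$w(z+\xi)+w(z-\xi)-2w(z)\le C|\xi|^2/|z|^2,$$
with $C$ independent of the compact set.

Letting $\xi\to0$ and adding $\Phi$ back, we obtain $\partial_e^2u\le C|z|^{-\gamma-2}$ in the sense of distributions, for every real unit vector $e$. Complete $e$ to an orthonormal basis. Since $\Delta u\ge0$, we also get $\partial_e^2u\ge-(2n-1)C|z|^{-\gamma-2}$. By polarization,
$$|D^2u|\le C|z|^{-\gamma-2}\qquad\text{in }\Omega\setminus\{0\}.$$
As $\partial\Omega$ is $C^3$, this gives $u\in C^{1,1}(\overline\Omega\setminus\{0\})$. Such a function has a second order Taylor expansion almost everywhere. At those points the viscosity property of Step 1 gives $Hu\in\partial\mathcal C$. Theorem A is proved. ∎

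## 4. Proof of the Corollary

The cone $\mathcal C_k$ satisfies (a).

The eigenvalues of $H(-|z|^{-\gamma})$ are a positive multiple of $(1,\dots,1,-\gamma/2)$. Hence $\mu(H(-|z|^{-\gamma}))$ is a positive multiple of
$$\big(n-2-\tfrac\gamma2,\ \dots,\ n-2-\tfrac\gamma2,\ n-1\big). \tag{7}$$
For $n\ge3$ and $\gamma=2n-4$, this vector is $(0,\dots,0,n-1)$. So (b) holds for every $k\ge2$.

For (c), let $\sigma$ be a smooth defining function and put $\rho=e^{N\sigma}-1$. At a boundary point,
$$N^{-1}\big[(\operatorname{tr}H\rho)I-H\rho\big]=\big[(\operatorname{tr}H\sigma)I-H\sigma\big]+N\big[|\partial\sigma|^2I-(\sigma_i\sigma_{\bar j})\big].$$
The last bracket is a nonnegative Hermitian form whose kernel is the complex normal line. On a unit vector of that line, the first bracket on the right equals the trace of the Levi form, which is positive. So the sum is positive definite for large $N$, uniformly on $\partial\Omega$. Thus $H\rho\in\operatorname{int}\mathcal C_n\subset\operatorname{int}\mathcal C_k$, and Theorem A applies.

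If $n=2$, the stated pole $-|z|^{4-2n}$ is constant, and $u=0$ is a solution. ∎

**Remark.** For $n=2$ the natural pole is logarithmic, and $\mathcal C_2=\{A\ge0\}$. The proof covers this cone in every dimension $n\ge2$. Take $\Phi=\log(|z|/r)$ with $\overline\Omega\subset B_r$, put $u_X=u\circ e^X-s$, and set $\gamma=0$ elsewhere. The only other change is that $u_X\le0$ becomes $u_X\le h$ in Step 2. This recovers the theorem of Guan and Błocki. Likewise, Theorem A for the $m$-Hessian cone, with $m<n$ and $\gamma=2n/m-2$, recovers the $C^{1,1}$ Green function of [GMYZ, Theorem 1.1].

## 5. Proof of Theorem B

Nothing in this section is needed for Theorem A or the Corollary.

### Part 1

For $k\ge2$,
$$\gamma_k-(2n-2)=\frac{2n(k-1)}{n-k}>0.$$
Suppose that $u=-|z|^{-\gamma_k}+O(1)$ is admissible, hence subharmonic, in $B_{2r}\setminus\{0\}$. For every $N>0$, the subharmonic function $u+N|z|^{2-2n}$ tends to $-\infty$ at $0$. The maximum principle gives
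$$u(z)\le\max_{\partial B_r}u-N\big(|z|^{2-2n}-r^{2-2n}\big)\qquad(0<|z|<r).$$
Letting $N\to\infty$ gives $u\equiv-\infty$ there, a contradiction. ∎

The error in [Li] is in Proposition 2.2: for $k\ge2$, the function $-|z|^{-\gamma_k}$ has negative Laplacian and is not admissible.

### Part 2

Both poles satisfy $H\Psi\in\partial\mathcal C_k$. For $-|z|^{4-2n}$ this was shown in Section 4. For $+|z|^{-\gamma_k}$, (7) shows that $\mu(H\Psi)$ is a positive multiple of $(k,\dots,k,k-n)$, and
$$S_j(k,\dots,k,k-n)=\binom nj k^{j-1}(k-j).$$

*Uniqueness.* Let $v_1,v_2$ be $C^2$ solutions of $Hv\in\partial\mathcal C_k$. Then $v_1-v_2+\varepsilon|z|^2$ has no interior maximum, since there $Hv_2\ge Hv_1+\varepsilon I$ would lie in $\operatorname{int}\mathcal C_k$. So $v_1-v_2$ obeys the maximum principle. If both functions solve (P), apply this to $\tau v_1-v_2$, where $\tau\to1$ from the side for which $\tau v_1-v_2\to-\infty$ at $0$. We get $v_1\le v_2$, and equality follows by symmetry.

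*Existence.* We use the Evans–Krylov theorem in the following form ([E], [Kr]; see [CC, Chapters 6 and 9] and [SS]).

> Let $G$ be a concave, uniformly elliptic function of real symmetric matrices, with $G(0)=0$. On a bounded smooth domain $D$ with smooth boundary data, $G(D^2v)=0$ has a solution in $C^{2,\alpha}(\overline D)$. The exponent $\alpha>0$ depends only on the dimension and the ellipticity constants. For balls $B'\Subset B$, the $C^{2,\alpha}$ norm on $\overline D\cap B'$ is bounded in terms of these constants, the balls, $\sup_{D\cap B}|v|$, and the boundary and boundary data within $B$.

Put $F(A)=\max\{t:A-tI\in\mathcal C_k\}$. This function is concave and positively homogeneous, hence superadditive. It vanishes exactly on $\partial\mathcal C_k$.

A rank one orthogonal projection $\Pi$ has $\mu(\Pi)=(1,\dots,1,0)$. Since $k<n$, it lies in $\operatorname{int}\mathcal C_k$, so $\beta:=F(\Pi)>0$. By unitary invariance $\beta$ does not depend on $\Pi$. The spectral theorem and the inequality $E\le(\operatorname{tr}E)I$ now give
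$$\beta\operatorname{tr}E\le F(A+E)-F(A)\le\operatorname{tr}E\qquad(E\ge0).$$
Thus $F(Hv)$ is a concave, uniformly elliptic function of $D^2v$.

Solve $F(Hu_r)=0$ in $\Omega\setminus\overline{B_r}$, with data $\varphi$ on $\partial\Omega$ and $\Psi$ on $\partial B_r$. The maximum principle above gives $|u_r-\Psi|\le\max_{\partial\Omega}|\varphi-\Psi|$. By the local estimates, a subsequence converges as $r\to0$ to a solution $u\in C^{2,\alpha}(\overline\Omega\setminus\{0\})$ of (P).

*Smoothness.* The polynomial $f(A)=S_k(\mu(A))$ is nonnegative on $\mathcal C_k$ and vanishes at $A=Hu(z)$. Hence $df_A\ge0$ on $\mathcal C_k$. Since $\Pi-\beta I\in\mathcal C_k$ for every $\Pi$,
$$df_A(\Pi)\ge\beta\,df_A(I)=\beta(n-1)(n-k+1)S_{k-1}(\mu(A)).$$
Where $S_{k-1}>0$, the smooth equation $f(Hu)=0$ is therefore elliptic at $u$. The Schauder estimates then give $u\in C^\infty$ there. ∎

### Part 3

We use one observation. *If a differentiable curve in $\overline\Gamma_2$ passes through $0$, its velocity $m$ there is zero.* Indeed, both $m$ and $-m$ lie in $\overline\Gamma_2$. So $S_1(m)=0$ and $|m|^2=S_1(m)^2-2S_2(m)\le0$.

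Write $z=(z_1,z')$ and $x_1=\operatorname{Re}z_1$, and note that $n\ge3$. Let $\Omega=\{|z|<2:\sigma<0\}$, with one of the following choices.

* **Example I** ($2\le k\le n-1$, either pole): $\sigma=|z_1|^2+|z'|^4-1$ and $\varphi=x_1|z_2|^2$.
* **Example II** ($3\le k\le n-1$, $\Psi=-|z|^{4-2n}$): $\sigma=|z|^2-1+\varepsilon x_1|z_2|^2$ and $\varphi=0$. For small $\varepsilon>0$ this domain is strictly convex.

Suppose that the solution $u$ is in $C^3(\overline\Omega\setminus\{0\})$. We examine $Hu$ along the boundary circle $(e^{i\theta},0)$.

By uniqueness $u$ is even in $z'$, so $u_{1\bar j}=0$ on the circle for $j\ge2$. The complex tangent space there is $\{0\}\times\mathbb C^{n-1}$. Differentiating the boundary condition twice gives
$$u_{i\bar j}=\varphi_{i\bar j}+\kappa\,\sigma_{i\bar j}\quad(i,j\ge2),\qquad\kappa=\frac{\partial_\nu(u-\varphi)}{\partial_\nu\sigma},$$
where $\nu$ is the outer normal. So $Hu$ is diagonal on the circle, and the numbers $\mu_j=\sum_{i\ne j}u_{i\bar i}$ are $C^1$ functions of $\theta$.

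In Example I,
$$Hu=\operatorname{diag}(\lambda(\theta),\cos\theta,0,\dots,0).$$
At $\theta=\pi/2$ this is a multiple of a rank one projection $\Pi$. Since $\Pi\in\operatorname{int}\mathcal C_k$ and $-\Pi\notin\mathcal C_k$, the multiple is zero. Thus the curve $\mu(\theta)\in\overline\Gamma_k\subset\overline\Gamma_2$ passes through $0$ at $\pi/2$. But $\mu_3-\mu_2=\cos\theta$ has nonzero derivative there, contradicting the observation.

In Example II, Hopf's lemma gives $\kappa>0$, and
$$Hu=\operatorname{diag}\big(\lambda(\theta),\ \kappa(1+\varepsilon\cos\theta),\ \kappa,\dots,\kappa\big).$$
We use the standard fact that deleting an entry from a vector of $\overline\Gamma_k$ gives a vector of $\overline\Gamma_{k-1}$ (see [CNS]). It shows that $(\mu_2,\dots,\mu_n)$ is a curve in $\overline\Gamma_2\subset\mathbb R^{n-1}$. At $\theta=\pi/2$ its entries are equal, hence nonnegative. They must vanish, because $\mu_1>0$ and $S_k(\mu)=0$. But $\mu_3-\mu_2=\varepsilon\kappa\cos\theta$ has nonzero derivative there, which is again a contradiction. ∎

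The passage from $C^{2,\alpha}$ to $C^\infty$ in [Li, Section 3] fails because $\partial\mathcal C_k$ is not a smooth hypersurface. In both examples, $Hu$ passes through one of its singular points.
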